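\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.03in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fP}{\mathfrak P}
\newcommand{\bu}{\mathbf u}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}

\title[The SFT property and the number of variables]
{The strong finite type property can first fail \\ at any number of polynomial variables}
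\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13E05; Secondary 13F20, 13F15, 13A15}
\keywords{strong finite type, polynomial ring, valuative dimension, unique factorization domain}

\begin{document}
\raggedbottom

\begin{abstract}
Tran, Toan, Vo and Nguyen recently found a strong finite type (SFT) ring $R$
for which $R[X]$ is not SFT. We determine at which number of variables the
property can be lost. If $R[X_1,\dots,X_n]$ is SFT and $R[X_1,\dots,X_{n+1}]$
is not, then the valuative dimension of $R$ is at least $n+2$. For every $n$,
each value allowed by this bound is attained by a one-dimensional local domain,
in equal or mixed characteristic. Every $n$ also occurs for a two-dimensional
local unique factorization domain. In contrast, the property is never lost when
all prime quotients of $R$ are integrally closed.
\end{abstract}

\maketitle

\section{Introduction}

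All rings below are commutative and unital. An ideal $I$ is of \emph{strong
finite type} (\emph{SFT}) if, for some finitely generated $J\subseteq I$ and
some $N\geq1$,
\[
  a^N\in J\qquad\text{for all }a\in I.
\]
It is of \emph{very strong finite type} (\emph{VSFT}) if one can even arrange
$I^N\subseteq J$. A ring has one of these properties when all its ideals do. The
first notion is due to Arnold \cite{Arnold} and the second to Coykendall and
Dutta \cite{CD}.

We write $R^{[n]}=R[X_1,\dots,X_n]$. For an SFT ring $R$, put
\[
  \sigma(R):=\sup\{n\geq0: R^{[n]}\text{ is SFT}\}.
\]
Quotients of SFT rings are SFT. Hence $R^{[n]}$ is SFT exactly when
$n\leq\sigma(R)$, and $\sigma(R)=\infty$ means that every finitely generated
$R$-algebra is SFT.

\subsection{Earlier extension results}

Arnold showed that $R$ must be SFT if $R[[X]]$ has finite dimension
\cite{Arnold}. Coykendall showed that the SFT property does not pass from $R$ to
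$R[[X]]$ \cite{Coykendall}. For polynomial rings, Park obtained positive results
for zero-dimensional SFT rings and SFT Pr\"ufer domains. She also proved that
$R[X]$ is SFT if $R$ is an SFT domain with $R/P$ integrally closed for every
prime $P$ \cite{Park}.

The general question was settled by Tran, Toan, Vo and Nguyen
\cite[Theorem~1.1]{TTVN}, who constructed a one-dimensional local domain with
$\sigma(R)=0$. They gave such examples in every equal characteristic, and
two-dimensional ones in mixed characteristic. They observed that their
one-dimensional examples are not integrally closed.

\subsection{The number of variables}

That theorem leaves open whether one variable is a sufficient test, that is,
whether $\sigma$ takes any value other than $0$ and $\infty$. It also leaves
open whether normality or unique factorization restores the Hilbert basis
theorem for SFT rings. Table~\ref{tab:status} lists these questions with their
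answers.

\begin{table}[!t]
\centering
\caption{Polynomial rings over an SFT ring $R$.}
\label{tab:status}
\footnotesize
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{@{}p{0.44\textwidth}p{0.51\textwidth}@{}}
\toprule
Question & Answer\\
\midrule
Is $R[X]$ SFT? & Not always \cite{TTVN}.\\
If $R^{[n]}$ is SFT, is $R^{[n+1]}$ SFT?
 & Not always, for any $n$. Yes if $\dim_vR\leq n+1$, and this bound is optimal
   (Theorem~\ref{thm:main}).\\
Does the implication hold for factorial $R$?
 & Not always, for any $n$ (Theorem~\ref{thm:ufd}).\\
What if every $R/P$ is integrally closed?
 & $R[X]$ is SFT \cite{Park}, and so is every $R^{[n]}$
   (Theorem~\ref{thm:normal}).\\
If $R[[X]]$ is SFT, is $R[X]$ SFT? & Yes (Proposition~\ref{prop:series}).\\
\bottomrule
\end{tabular}
\end{table}

The \emph{valuative dimension} $\dim_vD$ of a domain $D$ is the supremum of the
dimensions of its overrings, or equivalently of its valuation overrings. In
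general, $\dim_vR=\sup_P\dim_v(R/P)$, with $P$ running over the primes of $R$.
Our main theorem describes all pairs $(\sigma(R),\dim_vR)$ with $\sigma(R)$
finite.

\begin{theorem}\label{thm:main}
Let $n\geq0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $R$ is an SFT ring with $\sigma(R)=n$, then $\dim_vR\geq n+2$.
\item Let $n+2\leq d\leq\infty$, and let $O$ be a countable discrete valuation
ring with uniformizer $c$. There is a one-dimensional local domain $(R,M)$
containing $O$, with $R/M=O/cO$, $M^2=cM$ and $\dim_vR=d$, such that $R^{[n]}$
is VSFT and $R^{[n+1]}$ is not SFT.
\end{enumerate}
\end{theorem}

The case $n=0$ of (b) recovers the theorem of \cite{TTVN}. Taking
$O=\Z_{(p)}$ also lowers the dimension of the mixed-characteristic example to
one. The same failure occurs for unique factorization domains (UFDs).

\begin{theorem}\label{thm:ufd}
Let $n\geq0$ and let $k$ be a countably infinite field. There is a
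two-dimensional local UFD $S$ containing $k$ such that $S^{[n]}$ is VSFT and
$S^{[n+1]}$ is not SFT.
\end{theorem}

The next theorem extends Park's from one variable to any number. It shows that
no integrally closed domain of dimension less than two can serve in
Theorem~\ref{thm:ufd}.

\begin{theorem}\label{thm:normal}
If $R$ is SFT and $R/P$ is integrally closed for every prime $P$, then
$\sigma(R)=\infty$. In particular, this holds for every one-dimensional
integrally closed SFT domain.
\end{theorem}

\subsection{Organization}

Sections~\ref{sec:ring} and~\ref{sec:poly} prove Theorem~\ref{thm:main}(b), and
Section~\ref{sec:bound} proves part (a). Theorems~\ref{thm:ufd}
and~\ref{thm:normal} are proved in Sections~\ref{sec:ufd} and~\ref{sec:normal}.
Section~\ref{sec:relation} identifies the ideas taken from earlier work and
gives two further consequences. Unless stated otherwise, $X$ denotes a finite
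list of indeterminates.

\section{The coefficient ring}\label{sec:ring}

Fix $n,d,O,c$ as in Theorem~\ref{thm:main}(b), and put $k=O/cO$. Let
$\bu=(u_1,u_2,\dots)$ be a list of $d-1$ indeterminates, countably infinite if
$d=\infty$. Set
\[
  W:=O[\bu]_{(c)},\qquad F:=W[1/c],\qquad
  \tau_q:=u_1^{q}u_2^{q^2}\cdots u_{n+1}^{q^{n+1}}\quad(q\geq1).
\]
Then $W$ is a countable discrete valuation ring with uniformizer $c$, fraction
field $F$ and residue field $k(\bu)$.

As in \cite{TTVN}, the ring will come from a filtration with a sparse sequence
of monomials in its first level. We choose monomials in $n+1$ indeterminates so
that equations in only $n$ variables cannot detect the relations among them.

For a prime $\fp$ of $W[X]$, let $L_\fp$ be the subfield of the residue field
$\kappa(\fp)$ generated by the image of $O[X]$. Call $\fp$ \emph{admissible} if
at least one of $u_1,\dots,u_{n+1}$ is transcendental over $L_\fp$ in
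$\kappa(\fp)$. A finitely generated $W[X]$-module is \emph{admissible} if all
its associated primes are.

Since $\fp\cap W$ is $(0)$ or $cW$, the $u_i$ stay algebraically independent in
$\kappa(\fp)$ over the fraction field of the image of $O$. Comparing
transcendence degrees gives:
\begin{equation}\label{eq:few}
 \text{if $X$ has at most $n$ members, every prime of $W[X]$ is admissible.}
\end{equation}

\begin{lemma}\label{lem:separate}
Let $E$ be an admissible $W[X]$-module and $H\subseteq E$ a finitely generated
$O[X]$-submodule. For all sufficiently large $q$, a finite relation
$\sum_{i\geq0}\tau_q^ih_i=0$ with $h_i\in H$ forces every $h_i$ to vanish.
\end{lemma}

\begin{proof}
The conclusion, asserted for all $H$, makes sense for any $W[X]$-module and
passes to submodules. It also passes to extensions. Given $E'\subseteq E$, apply
it first to the image of $H$ in $E/E'$, and then to $H\cap E'$, which is
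finitely generated because $O[X]$ is Noetherian. By primary decomposition, $E$
embeds in a finite direct sum of modules of finite length over the rings
$W[X]_\fp$, with $\fp$ associated to $E$. We may therefore assume
$E=\kappa(\fp)$ with $\fp$ admissible.

The field $L'=L_\fp(H,u_1,\dots,u_{n+1})$ is finitely generated over $L_\fp$,
and some $u_j$ with $j\leq n+1$ is transcendental over $L_\fp$. Hence there is a
valuation $v:L'^\times\to\Z$, trivial on $L_\fp$, with $v(u_j)\neq0$. Elements
with distinct values are linearly independent over $L_\fp$, so
$v(H\setminus\{0\})$ is finite. Now $v(\tau_q)=\sum_iv(u_i)q^i$ is a nonconstant
polynomial in $q$. For large $q$, the nonzero terms $\tau_q^ih_i$ therefore have
distinct values, and they cannot sum to zero.
\end{proof}

List as $G_1,G_2,\dots$ all finite subsets of the modules $W[X]^r$, for all
numbers of variables and all $r\geq1$, that generate a submodule with admissible
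quotient. Let $I_l$ be the submodule generated by $G_l$; the ambient $X$ and $r$
depend on $l$. For an $O$-submodule $U\subseteq W$, let $U[X]$ be the set of
polynomials with coefficients in $U$, and write $U[X]G=\sum_{f\in G}U[X]f$.

Choose finitely generated $O$-submodules
$\Lambda_1\subseteq\Lambda_2\subseteq\cdots$ with $1\in\Lambda_1$ and union $W$.
We select monomials $t_1,t_2,\dots$ among the $\tau_q$, starting with
$t_1=\tau_1$. Once $t_1,\dots,t_j$ are chosen, let $U_{m,j}$ be the sum of the
modules $t^\gamma\Lambda_m$, where $t^\gamma$ runs over the products of at most
$m$ factors from $t_1,\dots,t_j$, with repetition allowed. This is a finitely
generated $O$-module. By Lemma~\ref{lem:separate}, we can choose $t_{j+1}$ so
that
\begin{equation}\label{eq:sparse}
  \deg t_{j+1}>j\deg t_j
\end{equation}
and, for every $l\leq j$,
\begin{equation}\label{eq:independent}
  \sum_it_{j+1}^ih_i\in I_l,\quad h_i\in U_{j,j}[X]^r
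  \qquad\Longrightarrow\qquad h_i\in I_l\ \text{ for all }i.
\end{equation}

Put $U_m=\bigcup_jU_{m,j}$. An $O$-submodule of $W$ is \emph{bounded} if it lies
in some $U_m$. The sum and the product of two bounded submodules are bounded.

\begin{lemma}\label{lem:division}
For every $l$ and every bounded $U$, there is a bounded $U'$ with
$I_l\cap U[X]^r\subseteq U'[X]G_l$.
\end{lemma}

\begin{proof}
We may take $U=U_m$. Put $j_0=\max\{l,m\}$. Write $g\in I_l\cap U_m[X]^r$ as a
polynomial expression of degree at most $m$ in $t_1,\dots,t_{j+1}$, with
coefficients in $\Lambda_m[X]^r$. If $j\geq j_0$, collect the powers of
$t_{j+1}$. Their coefficients lie in $U_{j,j}[X]^r$, so they belong to $I_l$ by
\eqref{eq:independent}. Repeating this step, we write $g$ as a sum of terms
$t^\gamma h$, where $t^\gamma$ has at most $m$ factors and
\[
  h\in I_l\cap U_{m,j_0}[X]^r.
\]
This intersection does not depend on $g$ and is finitely generated over $O[X]$.
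It is therefore contained in $\Lambda_{m'}[X]G_l$ for some $m'\geq m$. Take
$U'=U_{m'}$.
\end{proof}

Set $V_0=O$ and $V_1=U_1$, so that $t_j\in V_1$ for all $j$. By
Lemma~\ref{lem:division}, we can choose bounded submodules $V_2,V_3,\dots$
recursively so that, for $m\geq1$,
\begin{equation}\label{eq:V}
  U_{m+1}+V_mV_m\subseteq V_{m+1},\qquad
  I_l\cap V_m[X]^r\subseteq V_{m+1}[X]G_l\quad(l\leq m).
\end{equation}
The $V_m$ increase, have union $W$, and satisfy $V_iV_j\subseteq V_{i+j}$.
Define
\begin{equation}\label{eq:R}
  T:=\sum_{m\geq0}c^mV_m,\qquad M:=cT,\qquad R:=O+M.
\end{equation}
Both $T$ and $R$ are subrings of $W$, and $R\subseteq T$.

\begin{theorem}\label{thm:ring}
The ring $R$ is a one-dimensional local domain with maximal ideal $M$. Moreover,
$R/M=k$, $M^2=cM$, $R[1/c]=F$ and $\dim_vR=d$.
\end{theorem}

\begin{proof}
Since $M\subseteq cW$, we have $M\cap O=cO$ and $R/M=k$. Also $M^2=c^2T=cM$. The
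$V_m$ exhaust $W$, so $R[1/c]=F$. Thus every nonzero prime contains $c$, hence
$M^2$, and so equals $M$.

The field $F$ has transcendence degree $d-1$ over $\Frac(O)$, so valuation
overrings of $R$ have dimension at most $d$. Conversely, the inverse image in
$W$ of a valuation ring of $k(\bu)$ containing $k$ is a valuation ring
containing $O+cW\supseteq R$. Valuation rings of $k(\bu)/k$ of every finite
dimension up to $d-1$ exist. Hence $\dim_vR=d$.
\end{proof}

\section{The polynomial rings in \texorpdfstring{$n$ and $n+1$}{n and n+1} variables}
\label{sec:poly}

We say that a module has \emph{bounded $a$-torsion} if one power of $a$ kills
all its $a$-power torsion. The next proposition is stated for modules and for
any number of variables, because Section~\ref{sec:ufd} needs that form.

\begin{proposition}\label{prop:torsion}
Let $E$ be a finitely presented $R[X]$-module, and let $\widetilde E$ be the
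quotient of $E\otimes_RW$ by its $c$-power torsion. If $\widetilde E$ and
$\widetilde E/c\widetilde E$ are admissible, then $E$ has bounded $c$-torsion.
In particular, this holds whenever $X$ has at most $n$ members.
\end{proposition}

\begin{proof}
Write $E=R[X]^r/J$ and put $I=JF[X]\cap W[X]^r$. Then $\widetilde E=W[X]^r/I$,
and the $c$-power torsion of $E$ is $(I\cap R[X]^r)/J$. Let $G$ be a finite
generating set of $I$. Both $G$ and the union of $G$ with $c$ times the standard
basis occur among the $G_l$. By \eqref{eq:V}, there is $m_0$ such that, for
$m\geq m_0$,
\begin{align}
 I\cap V_m[X]^r&\subseteq V_{m+1}[X]G,\label{eq:div1}\\
 (I+cW[X]^r)\cap V_m[X]^r&\subseteq V_{m+1}[X]G+cV_{m+1}[X]^r.\label{eq:div2}
\end{align}
We claim that, for all $\ell\geq0$ and $m\geq m_0$,
\begin{equation}\label{eq:telescope}
  I\cap\sum_{i=0}^{\ell}c^iV_{m+i}[X]^r
  \subseteq\sum_{i=0}^{\ell}c^iV_{m+i+1}[X]G.
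\end{equation}
For $\ell=0$ this is \eqref{eq:div1}. For $\ell>0$, write an element of the left
side as $g=g_0+cg'$, with $g_0\in V_m[X]^r$ and
$g'\in\sum_{i<\ell}c^iV_{m+1+i}[X]^r$. By \eqref{eq:div2}, $g_0=f+ch$ with
$f\in V_{m+1}[X]G$ and $h\in V_{m+1}[X]^r$. Then $c(h+g')=g-f\in I$, so
$h+g'\in I$. The claim for $(\ell-1,m+1)$ applies to $h+g'$ and gives
\eqref{eq:telescope}.

Taking $m=m_0$ yields $c^{m_0+1}(I\cap T[X]^r)\subseteq T[X]G$. Since
$cT\subseteq R$ and some power of $c$ multiplies $G$ into $J$, the torsion is
bounded. The last assertion follows from \eqref{eq:few}.
\end{proof}

\begin{theorem}\label{thm:positive}
The ring $R^{[n]}$ is VSFT.
\end{theorem}

\begin{proof}
Let $X=(X_1,\dots,X_n)$ and let $I$ be an ideal of $R[X]$. As $F[X]$ and $k[X]$
are Noetherian, there is a finitely generated $J\subseteq I$ with $JF[X]=IF[X]$
and $I\subseteq J+M[X]$. The module $I/J$ is $c$-power torsion, so
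Proposition~\ref{prop:torsion}, applied to $R[X]/J$, gives $c^eI\subseteq J$ for
some $e$. Since $M^{e+1}=c^eM$, we get $I^{e+2}\subseteq J+M^{e+1}I\subseteq J$.
\end{proof}

\begin{theorem}\label{thm:negative}
Let $X=(X_1,\dots,X_{n+1})$. The prime
\[
  Q:=\ker\bigl(R[X]\longrightarrow F,\ X_i\longmapsto u_i\bigr)
\]
is not SFT.
\end{theorem}

\begin{proof}
Let $t_j(X)$ be the monomial obtained from $t_j$ by replacing each $u_i$ by
$X_i$. Since $c^2V_1\subseteq R$, we have $c^2(t_j(X)-t_j)\in Q$ for all $j$.

Suppose that $g^N\in J$ for all $g\in Q$, with $J\subseteq Q$ finitely
generated. Some power of $c$ multiplies $J$ into $\sum_i(X_i-u_i)R[X]$. So there
is an integer $e$, independent of $j$, with
\begin{equation}\label{eq:relation}
  c^e(t_j(X)-t_j)^N\in\sum_{i=1}^{n+1}(X_i-u_i)R[X]\qquad(j\geq1).
\end{equation}
Choose $m$ with $V_e\subseteq U_m$; then $R\subseteq U_m+c^{e+1}W$. Choose
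$\Delta\in O[\bu]\setminus cO[\bu]$ and $\delta\geq0$ such that
$\Delta\Lambda_m$ consists of polynomials in $O[\bu]$ of degree at most
$\delta$. In particular, $\deg\Delta\leq\delta$. Multiply \eqref{eq:relation} by
$\Delta$ and use $c^{e+1}W\cap O[\bu]=c^{e+1}O[\bu]$. This gives
\begin{equation}\label{eq:congruence}
  c^e\Delta\,(t_j(X)-t_j)^N\equiv\sum_i(X_i-u_i)b_i
  \pmod{c^{e+1}O[\bu,X]},\qquad b_i\in(\Delta U_m)[X].
\end{equation}

By \eqref{eq:sparse}, we can take $j$ so large that
\[
  \rho:=m\deg t_{j-1}+\delta+1<\deg t_j.
\]
No element of $\Delta U_m$ has a term of degree $\rho$. Indeed, the terms of an
element of $t^\gamma\Delta\Lambda_m$ have degree less than $\rho$ if $t^\gamma$
involves only $t_1,\dots,t_{j-1}$, and degree greater than $\rho$ otherwise.

Now delete from \eqref{eq:congruence} all terms of $\bu$-degree greater than
$\rho$. The left side becomes $c^e\Delta\,t_j(X)^N$. Since $b_i$ has no term of
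$\bu$-degree $\rho$, the right side becomes $\sum_i(X_i-u_i)b_i'$, where $b_i'$
is the truncation of $b_i$. Substituting $X_i=u_i$ gives
$c^e\Delta\,t_j^N\in c^{e+1}O[\bu]$, which is false.
\end{proof}

Theorems~\ref{thm:ring}, \ref{thm:positive} and~\ref{thm:negative} together give
Theorem~\ref{thm:main}(b).

\section{The valuative bound}\label{sec:bound}

In this section $R$ is an arbitrary SFT ring. We use four standard facts.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item The SFT property passes to quotients and localizations. It can be checked
on a finite cover of the spectrum by principal open sets. Both statements follow
directly from the definition.
\item If $J$ is a finitely generated ideal of $R$, there is $N$ with $x^N\in J$
for all $x\in\sqrt J$ \cite[Theorem~2.14]{CD}. Every radical ideal of $R$ is the
radical of a finitely generated ideal, and the same then holds in each $R^{[m]}$
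\cite{OP}.
\item The extension of an SFT ideal along a ring homomorphism is SFT
\cite[Theorem~4.13]{CD}.
\item A ring that is not SFT has an ideal maximal among the non-SFT ideals, and
such an ideal is prime. The same is true for VSFT. See the proof of
\cite[Theorem~2.13]{CD}, which applies to both properties.
\end{enumerate}

\begin{lemma}\label{lem:reduce}
Let $B$ be an $R$-algebra. Suppose that the following holds for every prime $P$
of $R$, with $D=R/P$, and every prime $Q$ of $B/PB$ lying over the zero ideal of
$D$: there are $0\neq s\in D$, a finitely generated $J\subseteq Q$ and $N\geq1$
such that $sg^N\in J$ for all $g\in Q$. Then $B$ is SFT.
\end{lemma}

\begin{proof}
Otherwise let $Q$ be a maximal non-SFT ideal of $B$. It is prime; let $P$ be its
contraction. Lifting the hypothesis gives $s\in R\setminus P$ and a finitely
generated $J\subseteq Q$ with $sg^N\in J+PB$ for all $g\in Q$. By maximality,
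$Q+sB$ is SFT. So there are $N'$ and a finitely generated $J'\subseteq Q$ with
$g^{N'}\in J'+sB$ for all $g\in Q$. Hence $g^{N+N'}\in J+J'+PB$. Since $PB$ is
SFT by (F3), so is $Q$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:fibres}
If $R^{[n]}$ is SFT, then so is every finitely generated $R$-algebra $B$ whose
fibres over $R$ have dimension at most $n$.
\end{proposition}

\begin{proof}
We first show that a module-finite algebra $B$ over an SFT ring is SFT. In the
notation of Lemma~\ref{lem:reduce}, choose a finitely generated $J\subseteq Q$
such that $Q/J$ is a torsion $D$-module. The finite $D$-module $(B/PB)/J$ has a
free submodule with torsion quotient, and some $s\neq0$ kills that quotient.
Then $s$ kills the torsion submodule of $(B/PB)/J$. So $sQ\subseteq J$, and the
lemma applies.

In general, $\Spec B$ is covered by principal open sets that are quasi-finite
over rings $R^{[n']}$ with $n'\leq n$ \cite[Tag~00QE]{Stacks}. By Zariski's main
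theorem \cite[Tag~00QB]{Stacks}, each of them is an open subscheme of the
spectrum of a module-finite $R^{[n']}$-algebra. Now apply (F1).
\end{proof}

To treat arbitrary finitely generated algebras, we flatten them by a blow-up and
then descend.

\begin{lemma}\label{lem:flatten}
Let $D$ be a domain and $Q$ a prime of $D[X]$ with $Q\cap D=(0)$. There are a
finitely generated $J\subseteq Q$ and nonzero $s,a_0,\dots,a_l\in D$, with
$l\geq1$, such that the rings $D_i=D[a_0/a_i,\dots,a_l/a_i]$ satisfy
\[
  D_i\subseteq D[1/s],\qquad sQ\subseteq JD_i[X]\qquad(0\leq i\leq l).
\]
\end{lemma}

\begin{proof}
Put $K=\Frac(D)$, and choose a finitely generated $J\subseteq Q$ with
$JK[X]=QK[X]$. By generic flatness \cite[Tag~051R]{Stacks}, $D[X]/J$ is flat
over a nonempty principal open subset of $\Spec D$. The theorem of Raynaud and
Gruson \cite[Th\'eor\`eme~5.2.2]{RG} (also \cite[Tag~081R]{Stacks}) then gives a
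nonzero finitely generated ideal $(a_0,\dots,a_l)$ such that the strict
transform of $\Spec D[X]/J$ is flat and finitely presented over the blow-up of
this ideal. We may take the $a_i$ nonzero and $l\geq1$.

Over the chart $D_i$, the strict transform is the quotient of $D_i[X]/JD_i[X]$
by its $a_i$-power torsion. It is flat, so it is the quotient by all the
$D_i$-torsion. Thus $JK[X]\cap D_i[X]$ is a finitely generated ideal, and it
contains $Q$. Some nonzero $s\in D$ multiplies it into $JD_i[X]$ for every $i$.
Finally, replace $s$ by $sa_0\cdots a_l$.
\end{proof}

\begin{lemma}\label{lem:descent}
Let $D$ be a domain with fraction field $K$, and let $l\geq1$. Let
$h_1,\dots,h_r\in D[Y_0,\dots,Y_l]$ be nonzero homogeneous polynomials whose
zero set in $\PP^l_K$ is one point. There is $0\neq s\in D$ with the following
property. If $B$ is a $D$-algebra and $b\in B$ lies in the ideal sheaf generated
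by $h_1,\dots,h_r$ on $\PP^l_B$, then $sb^{l+1}=0$.
\end{lemma}

\begin{proof}
Let $\mathcal K_B$ be the Koszul complex of $h_1,\dots,h_r$ on $\PP^l_B$,
twisted by $\mathcal O(-1)$. Its terms are finite sums of sheaves
$\mathcal O(-a)$ with $a\geq1$. Such a sheaf has cohomology only in degree $l$,
and this cohomology is finite free and compatible with base change. Applying
$H^l(\PP^l_D,-)$ to the terms of $\mathcal K_D$ therefore gives a finite complex
$C$ of finite free $D$-modules such that, up to a shift, $C\otimes_DB$ computes
the hypercohomology of $\mathcal K_B$.

The element $b$ kills the homology sheaves of $\mathcal K_B$. The \v{C}ech
double complex of the standard affine cover has $l+1$ columns. Hence $b^{l+1}$
kills the hypercohomology, that is, the homology of $C\otimes_DB$.

For $B=K$, the homology sheaves are supported at one point and are not all zero.
They have no higher cohomology, so $C\otimes_DK$ is not exact. After clearing
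denominators, we obtain a cycle $z$ in some term of $C$, and a linear form
$\lambda$ on that term vanishing on boundaries, with $s:=\lambda(z)\neq0$. The
element $z\otimes b^{l+1}$ is a boundary in $C\otimes_DB$. Applying $\lambda$
gives $sb^{l+1}=0$.
\end{proof}

\begin{theorem}\label{thm:criterion}
An SFT ring $R$ has $\sigma(R)=\infty$ if and only if, for every prime quotient
$D=R/P$ and every $l$, the kernel of each $D$-algebra homomorphism
$D^{[l]}\to\Frac(D)$ is SFT.
\end{theorem}

\begin{proof}
The condition is clearly necessary. For the converse we verify the hypothesis of
Lemma~\ref{lem:reduce} for $R[X]$. Let $Q$ be a prime of $D[X]$ with
$Q\cap D=(0)$. Take $J,s,a_i,D_i$ from Lemma~\ref{lem:flatten}, and put
$B=D[X]/J$.

Let $\fp_i$ be the kernel of the map
$D[Y_0/Y_i,\dots,Y_l/Y_i]\to D_i$, $Y_j/Y_i\mapsto a_j/a_i$, and put
$B_i=B[Y_0/Y_i,\dots,Y_l/Y_i]$. Then $B_i/\fp_iB_i=D_i[X]/JD_i[X]$. So the image
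of $sg$ lies in $\fp_iB_i$ for all $g\in Q$. By assumption and (F3), $\fp_iB_i$
is SFT. Hence there are finitely generated ideals $\fb_i\subseteq\fp_i$ and one
$N$ such that
\[
  (sg)^N\in\fb_iB_i\qquad(g\in Q,\ 0\leq i\leq l).
\]
Let $h_1,\dots,h_r$ consist of the forms $a_iY_j-a_jY_i$ with $i\neq j$ and the
homogenizations of nonzero generators of all the $\fb_i$. Their zero set over
$\Frac(D)$ is the point $(a_0:\dots:a_l)$. Lemma~\ref{lem:descent} gives
$0\neq s'\in D$ with $s'(sg)^{N(l+1)}\in J$ for all $g\in Q$, as required.
\end{proof}

\begin{corollary}\label{cor:fibres}
Suppose that $R^{[n]}$ is SFT. Suppose also that, for every prime quotient
$D=R/P$, all finitely generated overrings of $D$ have fibres of dimension at
most $n$ over $D$. Then $\sigma(R)=\infty$.
\end{corollary}

\begin{proof}
Let $\fp$ be a kernel as in Theorem~\ref{thm:criterion}. By (F2),
$\fp=\sqrt\fb$ with $\fb$ finitely generated. The fibres of $D^{[l]}/\fb$ have
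the same dimensions as those of the overring $D^{[l]}/\fp$. So $D^{[l]}/\fb$ is
SFT by Proposition~\ref{prop:fibres}. Thus $\fp/\fb$ is SFT, and so is $\fp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(a)}]
Suppose that $R^{[n]}$ is SFT and $\dim_vR\leq n+1$. An overring $D'$ of $D=R/P$
has dimension at most $n+1$. Its fibre over $(0)$ is a point. A chain of primes
in any other fibre can be extended downward by $(0)$, so it has length at most
$n$. Corollary~\ref{cor:fibres} gives $\sigma(R)=\infty$.
\end{proof}

\section{Extension to factorial domains}\label{sec:ufd}

Let $k$ be countably infinite. Let $R$ be the ring \eqref{eq:R} for
$O=k[c]_{(c)}$ and $d=n+2$, and put $X=(X_1,\dots,X_n)$. We shall construct a
UFD $S\subseteq R[[y]]$ with $S/yS=R$. The failure in $n+1$ variables is then
inherited from $R$. To keep the SFT property in $n$ variables, we must control
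$y$-torsion.

\begin{lemma}\label{lem:ytorsion}
Let $\phi\in R[y]$ be zero or monic. Let $E$ be a finitely presented
$R[y,X]$-module such that $\phi E=0$ and $E[1/y]$ is flat over
$R[y^{\pm1}]/(\phi)$. Then $E$ has bounded $y$-torsion.
\end{lemma}

\begin{proof}
We first show that $E$ has bounded $c$-torsion. If $\phi$ is monic, $E$ is
finitely presented over $R[X]$, and Proposition~\ref{prop:torsion} applies.

If $\phi=0$, we apply that proposition with the $n+1$ variables $y,X$. The
module $\widetilde E[1/y]=E[1/y]\otimes_RW$ is flat over $W[y^{\pm1}]$, and its
reduction modulo $c$ is flat over $k(\bu)[y^{\pm1}]$. Let $\fp$ be associated to
$\widetilde E$ or to $\widetilde E/c\widetilde E$, and let
$L_0\subseteq\kappa(\fp)$ be the fraction field of the image of $O$. If
$y\in\fp$, then $L_\fp$ is generated over $L_0$ by $n$ elements. If
$y\notin\fp$, flatness shows that $\fp\cap W[y]$ is $(0)$ or $(c)$. Then
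$y,u_1,\dots,u_{n+1}$ are algebraically independent over $L_0$, whereas $L_\fp$
contains $y$ and is generated over $L_0$ by $n+1$ elements. In both cases $\fp$
is admissible.

Choose $e$ so that $c^e$ kills the $c$-power torsion of $E$. Then
$M^{e+1}E\subseteq c^eE$ embeds in the Noetherian $F[y,X]$-module $E[1/c]$, so
it has bounded $y$-torsion. Next, $E[1/y]$ is flat over $R$. Hence each
surjection
\[
  (M^i/M^{i+1})\otimes_kE/ME\longrightarrow M^iE/M^{i+1}E
\]
has $y$-power torsion kernel. Its source is a direct sum of copies of one
Noetherian $k[y,X]$-module, so its target has bounded $y$-torsion. The lemma
follows because bounded $y$-torsion is preserved by extensions.
\end{proof}

Put $A_m=k[y,Z_1,\dots,Z_m]$ and $A=\bigcup_mA_m$. A sequence $z=(z_i)$ in
$R[[y]]$ defines a $k[y]$-algebra map $A\to R[[y]]$, $a\mapsto a(z)$. We give
$R[[y]]$ the $y$-adic topology and its powers the product topology.

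\begin{lemma}\label{lem:dense}
Let $a,b\in A_m$ be nonzero and coprime. Every nonempty open subset of
$R[[y]]^m$ contains a point $z\in R[y]^m$ such that $a(z)$ has leading
coefficient in $k^\times$ and $a(z),b(z)$ generate the unit ideal of
$R[y^{\pm1}]$.
\end{lemma}

\begin{proof}
The open set contains $z^0+y^eR[[y]]^m$ for some $e$ and some $z^0\in R[y]^m$
with entries of degree less than $e$. Fix $q>\max\{e,\deg a\}$, and consider
\[
  z_i=z_i^0+w_iy^e+y^{q^i},\qquad w=(w_i)\in k^m.
\]
Distinct monomials of $a$ become monic polynomials of distinct degrees. So the
leading coefficient of $a(z)$ is in $k^\times$.

Let $\kappa$ be either residue field, $k$ or $F$, of $R$. The substitution
$Z_i\mapsto z_i^0+Z_iy^e+y^{q^i}$ is an automorphism of
$\kappa[y^{\pm1},Z_1,\dots,Z_m]$. The images of $a,b$ therefore generate an
ideal whose quotient has dimension less than $m$. This ideal contains a nonzero
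$\delta_\kappa\in\kappa[Z_1,\dots,Z_m]$. Since $k$ is infinite, we can choose
$w$ with $\delta_k(w)\neq0$ and $\delta_F(w)\neq0$. Then no prime of
$R[y^{\pm1}]$ contains both $a(z)$ and $b(z)$.
\end{proof}

Consider the countably many pairs $(m,\fP)$, where $\fP$ is a prime of $A_m[X]$
such that $\fP\cap A_m$ is principal, possibly zero. For each pair, fix a
resolution $(C^\fP,\partial)$ of $A_m[X]/\fP$ by finite free $A_m[X]$-modules,
with $C^\fP_0=A_m[X]$.

\begin{proposition}\label{prop:generic}
There is a sequence $z=(z_i)_{i\geq1}$ in $R[[y]]$ with the following
properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every element of $R$ is the constant term of some $z_i$.
\item If $a,b\in A$ are nonzero and coprime, then $a(z)\neq0$, and
$y^e\in(a(z),b(z),y^{e+1})$ for some $e$.
\item For each pair $(m,\fP)$ there is $e$ such that $y^e$ kills
$H_1\bigl(C^\fP\otimes_{A_m}R[[y]]/(y^{2e+1})\bigr)$.
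\end{enumerate}
\end{proposition}

\begin{proof}
These are countably many open conditions on a point of the completely metrizable
space $R[[y]]^{\mathbb N}$. By Baire's theorem, it suffices to show that each is
dense. This is clear for (a), and Lemma~\ref{lem:dense} gives it for (b).

For (c), put $B=A_m[X]/\fP$ and $\fP\cap A_m=(\pi)$. We claim that there are
coprime nonzero $a,b\in A_m$, with $a=\pi$ if $\pi\neq0$, such that $B$ is flat
over $A_m/(\pi)$ outside $V(a,b)$. If $\pi\neq0$, this is generic flatness. If
$\pi=0$, the nonflat locus in $\Spec B$ is closed, so its image in $\Spec A_m$
is constructible. Since $B$ is torsion-free over the UFD $A_m$, the image
contains no prime of height at most one. Its closure thus has codimension at
least two, which proves the claim.

Choose $z\in R[y]^m$ as in Lemma~\ref{lem:dense}, in any prescribed open set.
Put
\[
  \phi=\pi(z),\qquad C=C^\fP\otimes_{A_m}R[y],\qquad
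  E_i=\coker(\partial_i:C_i\to C_{i-1})\quad(i=1,2).
\]
Up to a unit, $\phi$ is monic if $\pi\neq0$. The image of $\Spec R[y^{\pm1}]$ in
$\Spec A_m$ misses $V(a,b)$. Hence $E_1[1/y]$ is flat over
$R[y^{\pm1}]/(\phi)$, and
\[
 H_i(C)[1/y]=\operatorname{Tor}_i^{A_m}\bigl(B,R[y^{\pm1}]\bigr)
 =\operatorname{Tor}_i^{A_m/(\pi)}\bigl(B,R[y^{\pm1}]/(\phi)\bigr)=0
 \qquad(i>0).
\]
The middle equality holds because either $\pi=0$ or $\phi$ is a nonzerodivisor.
The module $E_1[1/y]$ has flat dimension at most one over $R[y^{\pm1}]$, so
$E_2[1/y]\cong(\im\partial_1)[1/y]$ is flat over $R[y^{\pm1}]$. By
Lemma~\ref{lem:ytorsion}, some $y^e$ kills the $y$-power torsion of both $E_1$
and $E_2$. In particular, it kills $H_1(C)\subseteq E_2$.

Now let $x\in C_1$ satisfy $\partial_1x=y^{2e+1}g$. Then $y^eg=\partial_1x'$ for
some $x'$, and $x-y^{e+1}x'$ is a cycle. Therefore
$y^ex\in\im\partial_2+y^{2e+1}C_1$. This is condition (c) at $z$.
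\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ufd}]
Fix $z$ as in Proposition~\ref{prop:generic}. By (b), we may regard $A$ as a
subring of $R[[y]]$. Let $S$ be the localization of $A[1/y]\cap R[[y]]$ at its
intersection with the maximal ideal of $R[[y]]$. Then $S\subseteq R[[y]]$ and
$S\cap yR[[y]]=yS$. Together with (a), this gives
\begin{equation}\label{eq:S}
  S/y^eS=R[[y]]/(y^e)\qquad(e\geq1).
\end{equation}
In particular, $y$ is a prime element and $S/yS=R$. So $S^{[n+1]}$ is not SFT.

The ring $S[1/y]$ is a localization of $A$, hence a UFD. Every nonzero element
of $S$ is a power of $y$ times an element not divisible by $y$. Thus every prime
element of $S[1/y]$ has an associate in $S\setminus yS$, and that associate is
prime in $S$. A unit of $S[1/y]$ lying in $S\setminus yS$ is a unit of $S$. It
follows that $S$ is a UFD.

By (b), \eqref{eq:S} and the locality of $S$,
\begin{equation}\label{eq:comaximal}
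  (a,b)S\text{ contains a power of }y\text{ for all nonzero coprime }a,b\in A.
\end{equation}
So nonassociate prime elements of $S[1/y]$ are comaximal, and $S[1/y]$ is a
principal ideal domain. The only primes of $S$ containing $y$ are $yS$ and the
maximal ideal. Hence $\dim S=2$.

Suppose that $S[X]$ is not VSFT, and let $Q$ be a maximal non-VSFT ideal. It is
prime by (F4). Since $S[X]/(y)=R[X]$ is VSFT, we have $y\notin Q$. The ideal
$Q[1/y]$ is finitely generated, so it is generated by $\fP=Q\cap A_m[X]$ for
some $m$. By \eqref{eq:comaximal}, $\fP\cap A_m$ contains no two nonzero coprime
elements, so it is principal. Put $C=C^\fP\otimes_{A_m}S$ and
$J=\im\partial_1=\fP S[X]$, and take $e$ as in (c).

If $y^{2e+1}g=\partial_1x$ in $C$, then (c) and \eqref{eq:S} give
$y^ex=\partial_2w+y^{2e+1}x'$ for some $w,x'$. Applying $\partial_1$ and
cancelling $y^{2e+1}$ yields $y^eg=\partial_1x'\in J$. Thus $y^e$ kills all the
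$y$-power torsion of $S[X]/J$, and so $y^eQ\subseteq J$. By maximality,
$Q+(y^e)$ is VSFT. Hence $Q^N\subseteq J'+(y^e)$ for some $N$ and some finitely
generated $J'\subseteq Q$. Then $Q^{N+1}\subseteq J+J'$, a contradiction.
\end{proof}

\section{Integrally closed prime quotients}\label{sec:normal}

We now prove Theorem~\ref{thm:normal}. The SFT condition limits the roots that
can be extracted in the prime quotients. We use this to split the blow-up of
Lemma~\ref{lem:flatten} over an overring with nonzero conductor.

\begin{lemma}\label{lem:partition}
Let $D$ be an integrally closed SFT domain and $c$ a nonzero nonunit. There are
a ring $D^\circ$ with $D\subseteq D^\circ\subseteq D[1/c]$ and
$\sqrt{cD}\,D^\circ\subseteq\sqrt{cD}$, and an integer $m_0$, with the following
property. If $m>m_0$, $w\in D[1/c]$ and $w^m+c$ is a unit of $D[1/c]$, then
\[
  \varepsilon=\frac{w^m}{w^m+c},\qquad
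  \beta=\frac{w^{m-1}}{w^m+c},\qquad
  \gamma=\frac{cw}{w^m+c}
\]
belong to $D^\circ$.
\end{lemma}

\begin{proof}
Choose $N$ with $x^N\in cD$ for all $x\in\sqrt{cD}$. For $x\in D[1/c]$, put
\[
  \nu(x)=\sup\{p/q:p\in\Z,\ q\geq1,\ x^q\in c^pD\}\in\mathbb R\cup\{\infty\}.
\]
As $D$ is integrally closed, $x^q\in c^pD$ means that $qv(x)\geq pv(c)$ for
every valuation $v$ nonnegative on $D$. Consequently
\[
 \nu(xx')\geq\nu(x)+\nu(x'),\qquad \nu(x^j)=j\nu(x)\ \ (j\geq1),\qquad
 \nu(cx)=1+\nu(x).
\]
Also $\nu(x\pm x')\geq\min\{\nu(x),\nu(x')\}$, with equality if the two values
differ. Finally, $\nu(x)>0$ if and only if $x\in\sqrt{cD}$, and in that case
$\nu(x)\geq1/N$. So $D^\circ=\{x:\nu(x)\geq0\}$ is a ring with
$\sqrt{cD}\,D^\circ\subseteq\sqrt{cD}$.

If $\nu(x)$ is finite, the fractional parts of its positive multiples are values
of $\nu$, so they avoid $(0,1/N)$. Hence $\nu(x)\in\frac1{m_0}\Z$, where
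$m_0=N!$. Let $m>m_0$. We have
\[
  c\beta^m=\varepsilon^{m-1}-\varepsilon^m,\qquad
  \gamma^m=c\varepsilon(1-\varepsilon)^{m-1}.
\]
If $\nu(\varepsilon)<0$, the first identity gives
$1+m\nu(\beta)=m\nu(\varepsilon)$. Then $1/m\in\frac1{m_0}\Z$, which is
impossible. Thus $\nu(\varepsilon)\geq0$. The two identities now give
$\nu(\beta)\geq-1/m$ and $\nu(\gamma)\geq0$, and the former implies
$\nu(\beta)\geq0$.
\end{proof}

\begin{lemma}\label{lem:roots}
Let $D$ be an SFT domain whose prime quotients are integrally closed. Let
$0\neq s\in D$, and let $m>N$, where $x^N\in sD$ for all $x\in\sqrt{sD}$. If $P$
is a prime with $s\notin P$ and $P+sD\neq D$, then $-s$ is not an $m$th power in
$\Frac(D/P)$. Consequently, if $s$ is in the Jacobson radical of $D$, then
$w^m+s$ is a unit of $D[1/s]$ for every $w\in D[1/s]$.
\end{lemma}

\begin{proof}
The second assertion follows from the first by reducing modulo a maximal ideal
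of $D[1/s]$. For the first, localize at a prime minimal over $P+sD$. We may then
assume that $D$ is local with maximal ideal $M=\sqrt{P+sD}$. Suppose that
$-s=\bar t^{\,m}$ in $\Frac(D/P)$. As $D/P$ is integrally closed, $\bar t$ is a
nonzero element of $M/P$; lift it to $t\in M$. It suffices to prove
\begin{equation}\label{eq:absurd}
  \bar t^{\,N}\in\bar t^{\,m}(D/P),
\end{equation}
which is impossible for a nonzero nonunit. If $M=\sqrt{sD}$, then
\eqref{eq:absurd} is immediate. Both assertions therefore hold when $D$ is local
with maximal ideal $\sqrt{sD}$.

In general, write $M=\sqrt{(x_1,\dots,x_r)}$ with $r$ minimal. We claim that
$r=1$. Suppose $r\geq2$, and choose $N'$ with $x^{N'}\in(x_1,\dots,x_r)$ for all
$x\in M$. Let $e>N'$. By minimality, some prime $P'\neq M$ contains
$x_1^e-x_2^{e+1},x_3,\dots,x_r$, and then $x_2\notin P'$. In $\Frac(D/P')$, the
element $\theta=x_1/x_2$ satisfies $\theta^e=x_2$ and $\theta^{e+1}=x_1$. So
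$0\neq\theta\in M/P'$ and $\theta^{N'}\in\theta^e(D/P')$, a contradiction.

Thus $M=\sqrt{cD}$ for some $c$. Then $c\notin P$, and $c^j\in P+sD$ for some
$j$. Put $w=s/c^j$. By the case already proved, $w^{m'}+c$ is a unit of $D[1/c]$
for large $m'$. With $\varepsilon=w^{m'}/(w^{m'}+c)$,
Lemma~\ref{lem:partition} gives
\[
  t\varepsilon\in M\cap sD[1/c].
\]
Every prime containing $s$ either equals $M$ or avoids $c$. Hence
$t\varepsilon\in\sqrt{sD}$ and $(t\varepsilon)^N\in sD$. In $\Frac(D/P)$, the
element $w^{-1}=c^j/s$ lies in $D/P$, so $\varepsilon=(1+cw^{-m'})^{-1}$ is a
unit of $D/P$. This proves \eqref{eq:absurd}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Let $D=R/P$ and let $Q$ be a prime of $D[X]$ with $Q\cap D=(0)$. Take
$J,s,a_i,D_i$ from Lemma~\ref{lem:flatten}. By Lemma~\ref{lem:reduce}, it is
enough to prove $s^2Q\subseteq J$. This is clear if $s$ is a unit.

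Otherwise put $D'=(1+sD)^{-1}D$, whose Jacobson radical contains $s$. Let
$D^\circ$ be the ring that Lemma~\ref{lem:partition} attaches to $D'$ and $c=s$.
For large $m$, Lemma~\ref{lem:roots} shows that Lemma~\ref{lem:partition}
applies to every $w\in D'[1/s]$. We obtain $\varepsilon,\beta,\gamma\in D^\circ$
with
\[
  w\beta=\varepsilon,\qquad w(1-\varepsilon)=\gamma.
\]
A prime $\fn$ of $D^\circ$ avoids $\varepsilon$ or $1-\varepsilon$. So
$D^\circ_\fn$ contains $w^{-1}$ or $w$. Taking for $w$ the ratios $a_i/a_j$, we
see that $D^\circ_\fn$ contains one of the rings $D_i$.

Therefore $sQ\subseteq JD^\circ_\fn[X]$ for every $\fn$, and so
$sQ\subseteq JD^\circ[X]$. Since $sD^\circ\subseteq D'$, we get
$s^2Q\subseteq JD'[X]$. Finally, $Q/J$ is $s$-power torsion because
$D_i\subseteq D[1/s]$. The elements of $1+sD$ thus act injectively on it, and
$s^2Q\subseteq J$.
\end{proof}

\section{Relation to earlier results}\label{sec:relation}

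\paragraph*{The constructions.}
Three ideas in Sections~\ref{sec:ring} and~\ref{sec:poly} come from \cite{TTVN}:
building the ring from a multiplicative filtration, placing sparse monomials in
its first level, and testing the kernel of an evaluation map. The shape $O+cT$
is that of Coykendall's example \cite{Coykendall}; see also
\cite[Example~4.1]{CD}. Tran, Vo and Nguyen use a bounded division lemma for a
filtration by finite-dimensional spaces to compute dimensions of power series
rings \cite{TVNseries}. Our levels are not finitely generated. Division is
bounded for admissible modules and fails beyond them, and this produces the
threshold.

The ring $S$ is an approximation domain of the kind studied by Heinzer, Rotthaus
and Wiegand \cite{HRW}. Obtaining a UFD from generic elements of a complete ring
is in the spirit of Heitmann \cite{Heitmann}. Local UFDs that become principal
ideal domains after inverting a prime element are also constructed in
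\cite{TVNufd}, for a different purpose. Lemma~\ref{lem:descent} is an elementary
instance of the descendability of proper covers, for which see Bhatt and Scholze
\cite[Section~11]{BS}. The fractions in Lemma~\ref{lem:partition} are modelled
on those used to prove that holomorphy rings are Pr\"ufer \cite{Roquette}.

\paragraph*{Park's theorems.}
Zero-dimensional SFT rings and SFT Pr\"ufer domains satisfy the hypothesis of
Theorem~\ref{thm:normal}. That theorem therefore contains the polynomial results
of \cite{Park} quoted in the introduction. Theorem~\ref{thm:ufd} shows that its
hypothesis cannot be imposed only at $P=(0)$. The Pr\"ufer case also extends in
another direction.

\begin{corollary}
If $R$ is an SFT domain whose integral closure is Pr\"ufer, then
$\sigma(R)=\infty$.
\end{corollary}

\begin{proof}
By lying over, each $D=R/P$ has an integral extension $\overline D$ that is a
Pr\"ufer domain. For $z_1,\dots,z_l\in\Frac(D)$, the ring
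$\overline D[z_1,\dots,z_l]$ is an overring of $\overline D$. Its fibres over
$\overline D$, and hence over $D$, have dimension at most zero. By going up, the
same is true of $D[z_1,\dots,z_l]$. Apply Corollary~\ref{cor:fibres} with $n=0$.
\end{proof}

\paragraph*{Power series.}
The paper \cite{TTVN} leaves undecided whether the power series rings over its
examples are SFT. The following result shows that they are not. Here $X$ is a
single indeterminate.

\begin{proposition}\label{prop:series}
If $R[[X]]$ is SFT, then $R[X]$ is SFT.
\end{proposition}

\begin{proof}
The ring $R$ is SFT, being a quotient of $R[[X]]$. Let $D=R/P$ and
$K=\Frac(D)$, and let $Q$ be a nonzero prime of $D[X]$ with $Q\cap D=(0)$.
Choose $f\in Q$ with $QK[X]=fK[X]$. The ideal $QD[[X]]$ is SFT, so there are $N$
and a finitely generated $J\subseteq Q$ with $g^N\in JD[[X]]$ for all $g\in Q$.
Choose $0\neq s\in D$ with $sJ\subseteq fD[X]$. Then
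\[
  sg^N/f\in D[[X]]\cap K[X]=D[X]\qquad(g\in Q).
\]
Thus $sg^N\in fD[X]$, and Lemma~\ref{lem:reduce} applies.
\end{proof}

\paragraph*{Scope.}
The one-dimensional examples exist in equal and in mixed characteristic, while
the factorial examples are constructed only over a field. We do not determine
whether an analogue of Theorem~\ref{thm:main} holds for power series in several
variables.

\begin{thebibliography}{99}
\footnotesize

\bibitem{Arnold}
J.~T. Arnold, \emph{Krull dimension in power series rings},
Trans. Amer. Math. Soc. \textbf{177} (1973), 299--304.

\bibitem{BS}
B.~Bhatt and P.~Scholze, \emph{Projectivity of the Witt vector affine
Grassmannian}, Invent. Math. \textbf{209} (2017), 329--423.

\bibitem{Coykendall}
J.~Coykendall, \emph{The SFT property does not imply finite dimension for power
series rings}, J. Algebra \textbf{256} (2002), 85--96.

\bibitem{CD}
J.~Coykendall and T.~Dutta, \emph{Rings of very strong finite type},
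arXiv:2301.01663.

\bibitem{HRW}
W.~Heinzer, C.~Rotthaus and S.~Wiegand, \emph{Integral Domains Inside Noetherian
Power Series Rings: Constructions and Examples}, Amer. Math. Soc., 2021.

\bibitem{Heitmann}
R.~C. Heitmann, \emph{Characterization of completions of unique factorization
domains}, Trans. Amer. Math. Soc. \textbf{337} (1993), 379--387.

\bibitem{OP}
J.~Ohm and R.~L. Pendleton, \emph{Rings with Noetherian spectrum},
Duke Math. J. \textbf{35} (1968), 631--639.

\bibitem{Park}
M.~H. Park, \emph{Noetherian-like properties in polynomial and power series
rings}, J. Pure Appl. Algebra \textbf{223} (2019), 3980--3988.

\bibitem{RG}
M.~Raynaud and L.~Gruson, \emph{Crit\`eres de platitude et de projectivit\'e},
Invent. Math. \textbf{13} (1971), 1--89.

\bibitem{Roquette}
P.~Roquette, \emph{Principal ideal theorems for holomorphy rings in fields},
J. Reine Angew. Math. \textbf{262/263} (1973), 361--374.

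\bibitem{Stacks}
The Stacks Project Authors, \emph{The Stacks Project},
\url{https://stacks.math.columbia.edu}.

\bibitem{TTVN}
V.-H. Tran, P.~T. Toan, T.~N. Vo and T.~M. Nguyen, \emph{Polynomial extensions
do not preserve the strong finite type property}, arXiv:2608.26044.

\bibitem{TVNufd}
V.-H. Tran, T.~N. Vo and T.~M. Nguyen, \emph{Bouvier's conjecture and dimension
sequences of unique factorization domains}, arXiv:2609.01887.

\bibitem{TVNseries}
V.-H. Tran, T.~N. Vo and T.~M. Nguyen, \emph{Dimensions of a ring and its formal
power series ring}, arXiv:2609.17854.

\end{thebibliography}

\end{document}
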